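\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\sh}{\tfrac12}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Local asymptotics of Plancherel measures]
{A short proof of the local asymptotics of Plancherel measures}
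\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Borodin, Okounkov, and
Olshanski on Plancherel random partitions of $n$: convergence to the
discrete sine process in the bulk, and convergence of the first rows
to the Airy ensemble.

The main simplification is in depoissonization. By the Cauchy--Schwarz
inequality, the probability of a local event is a Lipschitz function
of $\sqrt n$, so that a Tauberian argument covers the bulk and the edge
at once, with real values of the Poisson parameter only. The poissonized
measure is treated directly from the generating function of the Bessel
functions, and no asymptotic formula for these functions is quoted.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\subsection{Plancherel measures}\label{s11}

For a partition $\la$, identified with its Young diagram, let $\dim\la$
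be the number of standard tableaux of shape $\la$. The Plancherel
measure on partitions of $n$ is
\[
M_n(\la)=\frac{(\dim\la)^2}{n!}\,,\qquad |\la|=n\,.
\]
Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK1,VK2} showed
that a typical diagram, scaled by $\sqrt n$, has a limit shape. Baik,
Deift, and Johansson \cite{BDJ} found the fluctuations of $\la_1$ and
conjectured that $\la_1,\la_2,\dots$ jointly behave like the largest
eigenvalues of a Gaussian Hermitian matrix. The conjecture was proved
by Okounkov \cite{O1}, by Borodin, Okounkov, and Olshanski \cite{BOO},
and by Johansson \cite{J2}. The paper \cite{BOO} also determined the
local structure of the diagram in the bulk of the limit shape.

Here we reprove both limit theorems of \cite{BOO}, together with the
exact formula on which they rest. They are Theorems \ref{t1}--\ref{t3}
below. About partitions we use only two textbook facts. The first is
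the branching rule \cite[\S2.8]{Sa}. If $\la\nearrow\La$ means that
$\La$ is $\la$ with one box added, then
\begin{equation}\label{branch}
\sum_{\la:\,\la\nearrow\La}\dim\la=\dim\La\,,\qquad
\sum_{\La:\,\la\nearrow\La}\dim\La=(|\la|+1)\dim\la\,.
\end{equation}
The second is the determinantal form of the hook formula
\cite[Corollary 7.16.3]{St}. If $\la$ has at most $N$ rows, then
\begin{equation}\label{frob}
\frac{\dim\la}{|\la|!}=\det\left[\frac1{(\la_i-i+j)!}\right]_{1\le i,j\le N},
\end{equation}
where $1/k!=0$ for $k<0$.

\subsection{Poissonization and the discrete Bessel kernel}\label{s12}

For $\theta>0$, the poissonized measure is the mixture
\[
M^\theta(\la)=e^{-\theta}\sum_{k\ge0}\frac{\theta^k}{k!}\,M_k(\la)
=e^{-\theta}\left(\frac{r^{|\la|}\dim\la}{|\la|!}\right)^2,
\qquad r=\sqrt\theta\,.
\]
The notation $r=\sqrt\theta$ is kept throughout. We encode $\la$ by the
set
\[
\sD(\la)=\{\la_i-i:\ i\ge1\}\subset\Z\,.
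\]
The Bessel functions $J_k=J_k(2r)$ of integer order are the Laurent
coefficients of
\begin{equation}\label{gen}
g(z)=e^{r(z-1/z)}=\sum_{k\in\Z}J_k\,z^k\,,
\end{equation}
and the discrete Bessel kernel is
\begin{equation}\label{Jdef}
\J(x,y)=\sum_{s\ge1}J_{x+s}\,J_{y+s}\,,\qquad x,y\in\Z\,.
\end{equation}

\begin{theorem}\label{t1}
For every finite set $X\subset\Z$,
\[
M^\theta\big(X\subset\sD(\la)\big)=\det\big[\J(x,y)\big]_{x,y\in X}\,.
\]
\end{theorem}

In Section \ref{s22} we convert this to the two forms in which it is
stated in \cite{BOO}.

\subsection{The bulk}\label{s13}

A sequence of sets $X(n)=\{x_1(n)<\dots<x_s(n)\}\subset\Z$, with $s$
fixed, is called \emph{regular} if all the limits
\[
a_i=\lim_{n\to\infty}\frac{x_i(n)}{\sqrt n}\,,\qquad
d_{ij}=\lim_{n\to\infty}\big(x_i(n)-x_j(n)\big)
\]
exist, infinite values being allowed. For $a\in[-\infty,\infty]$ and
$d\in\Z$, define the discrete sine kernel by
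\begin{equation}\label{Sdef}
\bS(d,a)=\frac1{2\pi}\int_{\{|\ph|\le\pi:\ 2\cos\ph>a\}}e^{id\ph}\,d\ph\,,
\end{equation}
and put $\bS(\pm\infty,a)=0$. For $|a|\le2$ the integral equals
$\sin(d\arccos(a/2))/\pi d$. It is $0$ for $a\ge2$ and $\delta_{d,0}$
for $a\le-2$.

\begin{theorem}\label{t2}
For every regular sequence $X(n)$,
\[
\lim_{n\to\infty}M_n\big(X(n)\subset\sD(\la)\big)
=\det\big[\bS(d_{ij},a_i)\big]_{1\le i,j\le s}\,.
\]
\end{theorem}

Finiteness of $d_{ij}$ is an equivalence relation on the indices, and
$a_i$ is constant on each class. The matrix is block diagonal with
respect to these classes. In particular, the limit factors whenever
$X(n)$ splits into two parts whose distance tends to infinity.

\subsection{The edge and the Airy ensemble}\label{s14}

The Airy function is the solution of $\Ai''(u)=u\Ai(u)$ given by
\begin{equation}\label{Ai}
\Ai(u)=\frac1{2\pi}\int_{-\infty}^\infty e^{w^3/3-uw}\,d\tau\,,
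\qquad w=1+i\tau\,.
\end{equation}
It tends to $0$ at $+\infty$ together with its derivative. The
\emph{Airy ensemble} $\zeta_1>\zeta_2>\dots$ is the point process on
$\R$ with correlation functions $\det[\A(u_i,u_j)]$, where
\begin{equation}\label{Adef}
\A(u,v)=\frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v}
=\int_0^\infty\Ai(u+t)\Ai(v+t)\,dt\,;
\end{equation}
see \cite{TW}. To check the second equality, shift $u$ and $v$ by $t$ in
the numerator and differentiate in $t$.

\begin{theorem}\label{t3}
Under $M_n$, the variables $(\la_i-2\sqrt n)/n^{1/6}$, $i=1,2,\dots$,
converge in joint distribution to the Airy ensemble as $n\to\infty$.
\end{theorem}

\subsection{Depoissonization}\label{s15}

Theorems \ref{t2} and \ref{t3} will first be proved for $M^\theta$. A
single statement then transfers both of them to $M_n$.

\begin{definition}
The \emph{height} of $\la$ at $c\in\Z$ is
\[
h_\la(c)=\#\{i:\ \la_i-i\ge c\}\,.
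\]
A set $E$ of partitions is \emph{$m$-local} if there are $m$ integers
such that the heights of $\la$ at these integers determine whether
$\la\in E$.
\end{definition}

The events in both theorems are local, because
\begin{equation}\label{local}
\begin{aligned}
x\in\sD(\la)&\iff h_\la(x)-h_\la(x+1)=1\,,\\
\la_i-i<k&\iff h_\la(k)<i\,.
\end{aligned}
\end{equation}

\begin{proposition}\label{pdep}
Let $m$ be fixed and let $E_1,E_2,\dots$ be $m$-local sets. Suppose
there is a number $L$ such that, for every $t\in\R$,
\[
\lim_{n\to\infty}M^{(\sqrt n+t)^2}(E_n)=L\,.
\]
Then $M_n(E_n)\to L$.
\end{proposition}

The $m$ integers may depend on $n$ in any way. Neither monotonicity nor
a rate of convergence is required.

\subsection{Relation to earlier proofs}\label{s16}

In \cite{BOO} there are two depoissonization arguments. At the edge, the
authors use Johansson's lemma for monotone sequences \cite{J1}. In the
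bulk there is no monotonicity, and they use a Cauchy integral in
$\theta$. This calls for Debye's asymptotics at complex argument and for
growth bounds on the whole circle $|\theta|=n$. The same method is
followed in \cite{Bu,Mk}. The shorter treatments of the bulk by double
contour integrals \cite{O3,BG} and by spectral projections \cite{BO,Ol}
concern poissonized measures, and so leave this step as it was.

Proposition \ref{pdep} replaces both arguments. Its proof joins two old
ideas. One is the Cauchy--Schwarz estimate with which Vershik and Kerov
\cite{VK2} bounded the growth of the first row, see also \cite{R}; we
apply it to a diagonal. The other is the Hardy--Littlewood Tauberian
theorem for Borel summation \cite{HL}, treated in Wiener's manner
\cite{Ko}. The point is that the estimate yields exactly the Tauberian
condition, namely increments of size $O(k^{-1/2})$. We have not found
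this combination in the literature. For other real-variable
depoissonization results, see \cite{Z}.

Theorem \ref{t1} has been proved by inverting an $L$-operator
\cite{BOO}, by a limit of orthogonal polynomial ensembles \cite{J2}, by
free fermions \cite{O2}, and by a finite-rank approximation \cite{J3}.
Our proof is closest to the last of these. We observe that the
finite-rank kernels are projections onto \emph{increasing} subspaces,
so that no matrix has to be inverted and no error has to be estimated.
That the limit is a projection onto a shift invariant subspace was noted
in \cite{BuO,La}.

Our proof of the sine limit is related to the spectral method of
\cite{BO,Ol}, but needs only Parseval's identity and L\'evy's continuity
theorem. The characteristic function computation is borrowed from the
theory of quantum walks \cite{GJS,K}. At the edge we use the usual
saddle point, as in \cite{J2,O3,R}, and claim no new idea. One integral
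gives both the limit and the tail bound.

\subsection{Organization of the paper}

Theorem \ref{t1} is proved in Section \ref{s2} and Proposition
\ref{pdep} in Section \ref{s3}. Sections \ref{s4} and \ref{s5} contain
the proofs of Theorems \ref{t2} and \ref{t3}. Two standard lemmas on
point processes are proved in the Appendix.

\section{Correlation functions of the poissonized measures}\label{s2}

\subsection{Proof of Theorem \ref{t1}}\label{s21}

Identify $\ell^2(\Z)$ with $L^2$ of the unit circle, a sequence $v$
corresponding to $\sum v(x)z^x$. Let $H$ be the closed span of
$z^{-1},z^{-2},\dots$. Since $|g|=1$ on the circle, the functions
$gz^{-s}$, $s\ge1$, form an orthonormal basis of $gH$. The coefficient
of $z^x$ in $gz^{-s}$ is $J_{x+s}$. Thus \eqref{Jdef} says that
\begin{equation}\label{proj}
\text{$\J$ is the matrix of the orthogonal projection onto $gH$.}
\end{equation}

Put $v_j=e^{rz}z^{-j}$, that is, $v_j(x)=r^{x+j}/(x+j)!$. Let $P_N$ be
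the orthogonal projection onto the span of $v_1,\dots,v_N$. If $\la$ has
at most $N$ rows, then by \eqref{frob}
\[
M^\theta(\la)=e^{-\theta}
\Big(\det\big[v_j(\la_i-i)\big]_{1\le i,j\le N}\Big)^2.
\]
The map $\la\mapsto\sD(\la)\cap[-N,\infty)=\{\la_i-i\}_{i\le N}$ is a
bijection from these partitions to the $N$-point subsets of
$\Z\cap[-N,\infty)$, and $v_1,\dots,v_N$ vanish to the left of $-N$.
Hence Lemma \ref{lA1} gives, for $X\subset[-N,\infty)$,
\begin{equation}\label{finite}
M^\theta\big(X\subset\sD(\la)\ \big|\ \la_{N+1}=0\big)
=\det\big[P_N(x,y)\big]_{x,y\in X}\,.
\end{equation}

Let $N\to\infty$. The probability of the condition tends to $1$. The
ranges of the $P_N$ increase, so the $P_N$ converge strongly to the
projection onto the closed span of all the $v_j$. This span is
$e^{rz}H$, because multiplication by $e^{rz}$ is bounded and has a
bounded inverse. Both $e^{r/z}$ and $e^{-r/z}$ multiply $H$ into itself,
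and therefore
\[
e^{rz}H=e^{rz}e^{-r/z}H=gH\,.
\]
By \eqref{proj}, the limit of \eqref{finite} is the assertion of the
theorem. \qed

\subsection{Other forms of the kernel}\label{s22}

This subsection is not used later. The recurrence
$r(J_{x-1}+J_{x+1})=xJ_x$ shows that $W(x,y)=r(J_xJ_{y+1}-J_{x+1}J_y)$
satisfies
\[
W(x-1,y-1)-W(x,y)=(x-y)J_xJ_y\,.
\]
Summing along a diagonal, we get the formula of \cite[Theorem 2]{BOO}:
\begin{equation}\label{closed}
\J(x,y)=r\,\frac{J_xJ_{y+1}-J_{x+1}J_y}{x-y}\,.
\end{equation}
The computation is valid for complex orders as well, so at $x=y$ the
quotient may be read by continuity.

The modified Frobenius coordinates $\Fr(\la)$ consist of the positive
half-integers $x$ with $x-\sh\in\sD(\la)$ and the negative ones with
$x-\sh\notin\sD(\la)$. By inclusion--exclusion and linearity of
determinants in rows, $M^\theta(X\subset\Fr(\la))$ is the principal
minor on $X$ of the matrix with entries $\J(x-\sh,y-\sh)$ for $x>0$ and
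$\delta_{xy}-\J(x-\sh,y-\sh)$ for $x<0$. Put $p=|x|-\sh$ and
$q=|y|-\sh$, and multiply each row with $x<0$ by $(-1)^p$ and each
column with $y<0$ by $(-1)^q$. This does not change principal minors.
By \eqref{closed}, $J_{-k}=(-1)^kJ_k$, and
$\sum_{s\in\Z}J_{k+s}J_{l+s}=\delta_{kl}$, the matrix becomes
\[
\KK(x,y)=\begin{cases}
\J(p,q)\,,& xy>0\,,\\[2pt]
r\,(J_pJ_q+J_{p+1}J_{q+1})/(x-y)\,,& xy<0\,.
\end{cases}
\]
This is \cite[Theorem 1]{BOO}.

\section{Depoissonization of local events}\label{s3}

\subsection{Adding one box}

\begin{lemma}\label{lbox}
If $E$ is $m$-local, then for all $k\ge0$
\[
\big|M_{k+1}(E)-M_k(E)\big|\le\frac m{\sqrt{k+1}}
\le2m\big(\sqrt{k+1}-\sqrt k\big)\,.
\]
\end{lemma}

\begin{proof}
Choose a random pair $\la\nearrow\La$, $|\la|=k$, with probability
\[
\frac{\dim\la\,\dim\La}{(k+1)!}
=\sqrt{\frac{M_k(\la)\,M_{k+1}(\La)}{k+1}}\,.
\]
By \eqref{branch}, this is a probability distribution with marginals
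$M_k$ and $M_{k+1}$. If the new box is in row $i$ and $c=\La_i-i$, then
$\sD(\La)$ is obtained from $\sD(\la)$ by moving a point from $c-1$ to
$c$. So $h_\La$ and $h_\la$ differ only at $c$.

For a given $c$, each of $\la$, $\La$ determines the other. By the
Cauchy--Schwarz inequality, the total probability of the pairs with this
$c$ is therefore at most $1/\sqrt{k+1}$. Unless $c$ is one of the $m$
integers attached to $E$, either both of $\la$, $\La$ lie in $E$ or
neither does.
\end{proof}

\subsection{Proof of Proposition \ref{pdep}}

Define $f_n:\R\to[0,1]$ by
\[
f_n\big(\sqrt k-\sqrt n\big)=M_k(E_n)\,,\qquad k=0,1,2,\dots,
\]
making it linear between these points and constant to the left of
$-\sqrt n$. We must show that $f_n(0)\to L$. By Lemma \ref{lbox}, every
$f_n$ is $2m$-Lipschitz. By the Arzel\`a--Ascoli theorem, it is enough
to show that any locally uniform limit $f$ of a subsequence of the $f_n$
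is identically $L$.

Fix $t$ and let $\eta$ be a Poisson variable with mean $r^2$, where
$r=\sqrt n+t$. By the central limit theorem,
\[
\sqrt\eta-\sqrt n=t+\frac{\eta-r^2}{\sqrt\eta+r}
\]
converges in distribution to a Gaussian variable with mean $t$ and
variance $1/4$. Since $M^{r^2}(E_n)=\E f_n(\sqrt\eta-\sqrt n)$, passing
to the limit along the subsequence gives
\[
L=\sqrt{\frac2\pi}\int_\R f(s)\,e^{-2(s-t)^2}ds\,,\qquad t\in\R\,.
\]
Hence the entire function $t\mapsto\int(f(s)-L)\,e^{-2s^2}e^{4ts}\,ds$
is zero. For imaginary $t$, this says that the continuous integrable
function $(f(s)-L)e^{-2s^2}$ has zero Fourier transform. So $f\equiv L$.
\qed

\section{The bulk: convergence to the discrete sine process}\label{s4}

\subsection{The limit of the kernel}

\begin{proposition}\label{pbulk}
Let $r\to\infty$, and let the integers $x,y$ vary so that
$x/r\to a\in[-\infty,\infty]$ and $x-y\to d\in\Z\cup\{\pm\infty\}$. Then
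$\J(x,y)\to\bS(d,a)$.
\end{proposition}

\begin{proof}
Fix a Laurent polynomial $p(z)=\sum p_jz^j$ with real coefficients. Let
$c_k=\sum_jp_jJ_{k-j}$ be the coefficients of $gp$, and let $\mu_r$ be
the measure with mass $c_k^2$ at $k/r$ for each $k\in\Z$. By
\eqref{Jdef},
\begin{equation}\label{quad}
\sum_{j,l}p_jp_l\,\J(x-j,x-l)=\mu_r\big((x/r,\infty)\big)\,.
\end{equation}
Since $g(e^{i\ph})=e^{2ir\sin\ph}$, Parseval's identity gives
\begin{align*}
\sum_kc_k^2\,e^{ikt/r}
&=\frac1{2\pi}\int_{-\pi}^\pi e^{2ir(\sin(\ph+t/r)-\sin\ph)}\,
p(e^{i(\ph+t/r)})\,\overline{p(e^{i\ph})}\,d\ph\\
&\longrightarrow\frac1{2\pi}\int_{-\pi}^\pi
e^{2it\cos\ph}\,|p(e^{i\ph})|^2\,d\ph\,,\qquad t\in\R\,.
\end{align*}
By L\'evy's theorem, $\mu_r$ converges weakly to the image of
$|p(e^{i\ph})|^2d\ph/2\pi$ under $\ph\mapsto2\cos\ph$. The limit has no
atoms, so the distribution functions converge uniformly. Thus
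\eqref{quad} tends to
\[
\frac1{2\pi}\int_{2\cos\ph>a}|p(e^{i\ph})|^2\,d\ph
=\sum_{j,l}p_jp_l\,\bS(j-l,a)\,.
\]
Both quadratic forms have real symmetric matrices and $p$ is arbitrary,
so the entries converge. In particular $\J(x,x-j)\to\bS(j,a)$ for every
fixed $j$, which settles the case of finite $d$.

Let $d$ be infinite. By \eqref{proj} we have
$\sum_{k}\J(x,k)^2=\J(x,x)$. For any fixed $D$ we eventually have
$|x-y|>D$, and then
\[
\J(x,y)^2\le\J(x,x)-\sum_{|j|\le D}\J(x,x-j)^2
\longrightarrow\bS(0,a)-\sum_{|j|\le D}\bS(j,a)^2\,.
\]
By Parseval's identity for the indicator function in \eqref{Sdef}, the
last expression tends to $0$ as $D\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

By \eqref{local}, the event $E_n=\{X(n)\subset\sD(\la)\}$ is $2s$-local.
Fix $t$ and take $r=\sqrt n+t$. Then $x_i(n)/r\to a_i$, so Theorem
\ref{t1} and Proposition \ref{pbulk} give
\[
M^{r^2}(E_n)\longrightarrow\det\big[\bS(d_{ij},a_i)\big]\,.
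\]
The limit does not depend on $t$, and Proposition \ref{pdep} applies.
\qed

\section{The edge: convergence to the Airy ensemble}\label{s5}

\subsection{The limit of the kernel}

In this section $r\ge1$ and $\ep=r^{-1/3}$.

\begin{lemma}\label{lairy}
Let $k\in\Z$ and $u=\ep(k-2r)$. Then $|\ep^{-1}J_k|\le2e^{-u}$. If
$r\to\infty$ and $k$ varies so that $u\to u_0\in\R$, then
$\ep^{-1}J_k\to\Ai(u_0)$.
\end{lemma}

\begin{proof}
Extract $J_k$ from \eqref{gen} by integrating over the circle
$z=e^{\ep w}$, where $w=1+i\tau$ and $|\tau|\le\pi/\ep$:
\[
\ep^{-1}J_k=\frac1{2\pi}\int_{-\pi/\ep}^{\pi/\ep}
\exp\Big(2\ep^{-3}(\sinh\ep w-\ep w)-uw\Big)\,d\tau\,.
\]
The real part of the exponent is
\[
2\ep^{-3}(\sinh\ep-\ep)-2\ep^{-3}(1-\cos\ep\tau)\sinh\ep-u
\ \le\ 1-\frac{4\tau^2}{\pi^2}-u\,.
\]
Here we used $0\le\sinh\ep-\ep\le\ep^3/2$ for $0<\ep\le1$, and
$1-\cos\ph\ge2\ph^2/\pi^2$ for $|\ph|\le\pi$. Integration gives
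$|\ep^{-1}J_k|\le\frac14e\sqrt\pi\,e^{-u}\le2e^{-u}$. For fixed $\tau$
the exponent tends to $w^3/3-u_0w$, so the second claim follows from
\eqref{Ai} by dominated convergence.
\end{proof}

For $u\in\R$ put $x(u)=\lceil2r+u/\ep\rceil$, so that
$u\le\ep(x(u)-2r)<u+\ep$. Define
\[
\J_r(u,v)=\ep^{-1}\J\big(x(u),x(v)\big)\,.
\]

\begin{proposition}\label{pedge}
For all $u,v\in\R$ we have $|\J_r(u,v)|\le2e^{-u-v}$, and
$\J_r(u,v)\to\A(u,v)$ as $r\to\infty$.
\end{proposition}

\begin{proof}
Write the sum \eqref{Jdef} as the integral of a step function:
\[
\J_r(u,v)=\int_0^\infty
\big(\ep^{-1}J_{x(u)+\lceil t/\ep\rceil}\big)
\big(\ep^{-1}J_{x(v)+\lceil t/\ep\rceil}\big)\,dt\,.
\]
By Lemma \ref{lairy}, the integrand is at most $4e^{-u-v-2t}$ in
absolute value and tends to $\Ai(u+t)\Ai(v+t)$. Now use \eqref{Adef}.
\end{proof}

\subsection{The poissonized limit theorem}

\begin{theorem}\label{t4}
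Fix $a_1,\dots,a_m\in\R$. Let $r\to\infty$, and let the integers
$k_1,\dots,k_m$ vary so that $\ep(k_i-2r)\to a_i$. Then
\[
M^{r^2}\big(\la_i-i<k_i,\ 1\le i\le m\big)\longrightarrow
\Prob\big(\zeta_i<a_i,\ 1\le i\le m\big)\,.
\]
\end{theorem}

\begin{proof}
Let $\nu(a)=\#\{j:\zeta_j\ge a\}$. By \eqref{local}, the two events are
$\{h_\la(k_i)<i\text{ for all }i\}$ and
$\{\nu(a_i)<i\text{ for all }i\}$. It therefore suffices to show that
the integer vector $(h_\la(k_i))_i$ converges in distribution to
$(\nu(a_i))_i$. For this we check that the generating functions
converge.

Fix $\xi_1,\dots,\xi_m\in(0,1)$ and put
\[
f(x)=\prod_{i:\,k_i\le x}\xi_i-1\,,\qquad
F(u)=\prod_{i:\,a_i\le u}\xi_i-1\,.
\]
Then $\prod_i\xi_i^{h_\la(k_i)}=\prod_{x\in\sD(\la)}(1+f(x))$. Apply
Theorem \ref{t1} and Lemma \ref{lA2}, and write the sums over $\Z$ as
integrals, each integer being the value of $x(u)$ on an interval of
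length $\ep$. The result is
\begin{equation}\label{series}
\E\prod_i\xi_i^{h_\la(k_i)}=\sum_{s\ge0}\frac1{s!}\int_{\R^s}
\det\big[\J_r(u_j,u_l)\big]\prod_{j=1}^sf(x(u_j))\,du_j\,,
\end{equation}
provided the right-hand side converges absolutely.

The matrix $[\J_r(u_j,u_l)]$ is positive semidefinite by \eqref{proj}.
By Hadamard's inequality and Proposition \ref{pedge}, its determinant is
at most $\prod_j2e^{-2u_j}$. Also $|f|\le1$, and for large $r$ we have
$f(x(u))=0$ when $u<b=\min a_i-1$. So the $s$th integrand is dominated by
$\prod_j2e^{-2u_j}\mathbf 1_{u_j\ge b}$, whose integral is $e^{-2bs}$.
Since $\sum e^{-2bs}/s!<\infty$, this justifies \eqref{series} and lets
us pass to the limit under the sum and the integrals.

We have $\J_r\to\A$ everywhere, and $f(x(u))\to F(u)$ for
$u\ne a_1,\dots,a_m$. Hence \eqref{series} tends to the absolutely
convergent series
\[
\sum_{s\ge0}\frac1{s!}\int_{\R^s}\det\big[\A(u_j,u_l)\big]
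\prod_{j=1}^sF(u_j)\,du_j\,.
\]
By Lemma \ref{lA2}, this equals
$\E\prod_j(1+F(\zeta_j))=\E\prod_i\xi_i^{\nu(a_i)}$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Fix $a_1,\dots,a_m\in\R$ and put
$k_i=\lceil2\sqrt n+a_in^{1/6}\rceil-i$. The event
\[
E_n=\Big\{\frac{\la_i-2\sqrt n}{n^{1/6}}<a_i,\ 1\le i\le m\Big\}
=\big\{\la_i-i<k_i,\ 1\le i\le m\big\}
\]
is $m$-local by \eqref{local}. If $r=\sqrt n+t$ with $t$ fixed, then
$\ep(k_i-2r)\to a_i$. By Theorem \ref{t4}, $M^{r^2}(E_n)$ tends to
$\Prob(\zeta_i<a_i,\ 1\le i\le m)$ for every $t$. By Proposition
\ref{pdep}, so does $M_n(E_n)$. \qed

\appendix

\section{Two standard facts about point processes}

The first lemma is the basic example of a determinantal measure; see,
for instance, \cite{Ly}.

\begin{lemma}\label{lA1}
Let $v_1,\dots,v_N\in\ell^2(\Z)$ be real and linearly independent, and
let $P$ be the orthogonal projection onto their span. Choose an
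$N$-point set $Y\subset\Z$ with probability proportional to
$(\det[v_j(y)]_{y\in Y,\,j\le N})^2$. Then
$\Prob(X\subset Y)=\det[P(x,y)]_{x,y\in X}$ for every finite $X$.
\end{lemma}

\begin{proof}
A change of basis in the span multiplies all weights by the same
constant. So we may assume that the $\Z\times N$ matrix $B$ with columns
$v_j$ satisfies $B^TB=1$ and $BB^T=P$. Let $f$ be a function supported
on $X$, viewed as a diagonal matrix, and let $B_Y$ consist of the rows
of $B$ indexed by $Y$. By the Cauchy--Binet formula,
\begin{align*}
\sum_Y(\det B_Y)^2\prod_{y\in Y}(1+f(y))&=\det(1+B^TfB)\\
&=\det\big[\delta_{xy}+f(x)P(x,y)\big]_{x,y\in X}\,.
\end{align*}
Taking $f=0$ shows that the weights add up to $1$. Now compare the
coefficients of $\prod_{x\in X}f(x)$.
\end{proof}

\begin{lemma}\label{lA2}
Let $Y$ be a simple point process on $\R$ or $\Z$ with correlation
functions $\rho_s$, relative to Lebesgue or counting measure. Then
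\[
\E\prod_{y\in Y}(1+f(y))=\sum_{s\ge0}\frac1{s!}\int
\rho_s(y_1,\dots,y_s)\prod_{j=1}^sf(y_j)\,dy_j
\]
whenever the right-hand side is finite with $|f|$ in place of $f$.
\end{lemma}

\begin{proof}
Expand the product as a sum over finite subsets of $Y$. By the
definition of $\rho_s$, the subsets of size $s$ contribute the $s$th
term. The hypothesis allows the use of Fubini's theorem.
\end{proof}

\begin{thebibliography}{BOO}

\bibitem[BDJ]{BDJ} J.~Baik, P.~Deift, and K.~Johansson, \emph{On the
distribution of the length of the longest increasing subsequence of
random permutations}, J. Amer. Math. Soc. \textbf{12} (1999),
1119--1178.

\bibitem[BG]{BG} A.~Borodin and V.~Gorin, \emph{Lectures on integrable
probability}, arXiv:1212.3351.

\bibitem[BOO]{BOO} A.~Borodin, A.~Okounkov, and G.~Olshanski,
\emph{Asymptotics of Plancherel measures for symmetric groups}, J. Amer.
Math. Soc. \textbf{13} (2000), 481--515; arXiv:math/9905032.

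\bibitem[BO]{BO} A.~Borodin and G.~Olshanski, \emph{Asymptotics of
Plancherel-type random partitions}, J. Algebra \textbf{313} (2007),
40--60.

\bibitem[Bu]{Bu} A.~I.~Bufetov, \emph{On the Vershik--Kerov conjecture
concerning the Shannon--McMillan--Breiman theorem for the Plancherel
family of measures on the space of Young diagrams}, arXiv:1001.4275.

\bibitem[BuO]{BuO} A.~I.~Bufetov and G.~Olshanski, \emph{A hierarchy of
Palm measures for determinantal point processes with gamma kernels},
arXiv:1904.13371.

\bibitem[GJS]{GJS} G.~Grimmett, S.~Janson, and P.~F.~Scudo, \emph{Weak
limits for quantum random walks}, Phys. Rev. E \textbf{69} (2004),
026119.

\bibitem[HL]{HL} G.~H.~Hardy and J.~E.~Littlewood, \emph{Theorems
concerning the summability of series by Borel's exponential method},
Rend. Circ. Mat. Palermo \textbf{41} (1916), 36--53.

\bibitem[J1]{J1} K.~Johansson, \emph{The longest increasing subsequence
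in a random permutation and a unitary random matrix model}, Math. Res.
Lett. \textbf{5} (1998), 63--82.

\bibitem[J2]{J2} K.~Johansson, \emph{Discrete orthogonal polynomial
ensembles and the Plancherel measure}, Ann. of Math. \textbf{153}
(2001), 259--296.

\bibitem[J3]{J3} K.~Johansson, \emph{Random growth and random matrices},
European Congress of Mathematics (Barcelona, 2000), Vol.~I,
Birkh\"auser, 2001, 445--456.

\bibitem[K]{K} N.~Konno, \emph{Limit theorem for continuous-time quantum
walk on the line}, Phys. Rev. E \textbf{72} (2005), 026113.

\bibitem[Ko]{Ko} J.~Korevaar, \emph{Tauberian theory: a century of
developments}, Springer, 2004.

\bibitem[La]{La} P.~Lazag, \emph{A law of large numbers for local
patterns in Schur measures and a Schur process}, arXiv:2202.07578.

\bibitem[LS]{LS} B.~F.~Logan and L.~A.~Shepp, \emph{A variational
problem for random Young tableaux}, Adv. Math. \textbf{26} (1977),
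206--222.

\bibitem[Ly]{Ly} R.~Lyons, \emph{Determinantal probability measures},
Publ. Math. IH\'ES \textbf{98} (2003), 167--212.

\bibitem[Mk]{Mk} S.~Mkrtchyan, \emph{Entropy of Schur--Weyl measures},
arXiv:1107.1541.

\bibitem[O1]{O1} A.~Okounkov, \emph{Random matrices and random
permutations}, Internat. Math. Res. Notices (2000), no.~20, 1043--1095.

\bibitem[O2]{O2} A.~Okounkov, \emph{Infinite wedge and random
partitions}, Selecta Math. \textbf{7} (2001), 57--81.

\bibitem[O3]{O3} A.~Okounkov, \emph{Symmetric functions and random
partitions}, arXiv:math/0309074.

\bibitem[Ol]{Ol} G.~Olshanski, \emph{Difference operators and
determinantal point processes}, arXiv:0810.3751.

\bibitem[R]{R} D.~Romik, \emph{The surprising mathematics of longest
increasing subsequences}, Cambridge University Press, 2015.

\bibitem[Sa]{Sa} B.~E.~Sagan, \emph{The symmetric group}, 2nd ed.,
Springer, 2001.

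\bibitem[St]{St} R.~P.~Stanley, \emph{Enumerative combinatorics},
Vol.~2, Cambridge University Press, 1999.

\bibitem[TW]{TW} C.~A.~Tracy and H.~Widom, \emph{Level-spacing
distributions and the Airy kernel}, Comm. Math. Phys. \textbf{159}
(1994), 151--174.

\bibitem[VK1]{VK1} A.~M.~Vershik and S.~V.~Kerov, \emph{Asymptotics of
the Plancherel measure of the symmetric group and the limit form of
Young tableaux}, Soviet Math. Dokl. \textbf{18} (1977), 527--531.

\bibitem[VK2]{VK2} A.~M.~Vershik and S.~V.~Kerov, \emph{Asymptotics of
the largest and the typical dimensions of irreducible representations of
a symmetric group}, Funct. Anal. Appl. \textbf{19} (1985), 21--31.

\bibitem[Z]{Z} V.~Zacharovas, \emph{An elementary approach to
depoissonization}, arXiv:2511.14324.

\end{thebibliography}

\end{document}
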